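\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Magic state factories with small constant cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module checked factory with $l$ rounds of Bravyi-Haah distillation suppresses errors to order $2^l$ and consumes more than $3^l$ raw magic states per output. It is now known that the cost can be made independent of the target error, so the remaining question is the size of the constant. Here we prove that any target can be reached at a cost of $19.8$ raw states per $T$ state, or $52.8$ per Toffoli state, when the raw error rate is $10^{-4}$. For cleaner inputs these costs fall to $75/4$ and $50$. The factory combines randomly chosen algebraic geometry codes with a catalytic circuit that extracts four $T$ states from one multiplication in $\F_4$. We also construct triorthogonal codes whose cost is arbitrarily close to the optimal value of three and whose distance is polynomial in their length. At sufficiently small raw error rate $\epsilon$, they reach global error $\exp(-\epsilon^{-c})$ for essentially the price of one Bravyi-Haah round. All results are analytic, and count raw states in large batches with ideal Clifford operations.
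\end{abstract}

\maketitle

Most designs for a fault-tolerant quantum computer obtain their non-Clifford gates from distilled magic states~\cite{BK}. The simplest measure of a factory is its cost, the average number of raw states consumed for each state delivered. O'Gorman and Campbell~\cite{OC} studied factories built from the $(3k+8)\rightarrow k$ blocks of Bravyi and Haah~\cite{BH}. Their key theorem tracks correlated errors through $l$ module checked rounds, and gives a global error of about $C_l\epsilon^{2^l}$ at raw error rate $\epsilon$. Module checking greatly reduces the coefficient $C_l$. However, each doubling of the exponent still triples the cost.

Later work has removed this growth. Haah \textit{et al.}~\cite{HHPW} reached any odd order $d\geq5$ at a cost approaching $d$, and sublogarithmic scaling followed~\cite{HH,KT}. Wills, Hsieh and Yamasaki~\cite{WHY} then showed that, at fixed $\epsilon$, a constant cost suffices for every target. Asymptotically good binary codes are now available for both the controlled-controlled-$Z$ (CCZ) gate~\cite{GG,Nguyen} and the $T$ gate~\cite{SanJose,LWC}. Ref.~\cite{WHY} left its constant unoptimised, and posed as open problems how far it can be lowered and what its best value is. For triorthogonal codes there is a floor, since Li~\cite{Li} recently proved that detecting single errors already requires $n\geq3k+8$ (see also Ref.~\cite{Lin}). Wills~\cite{Wills} has given purely binary families of constant rate, but their distance grows more slowly than any power of the length.

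\begin{table}[t]
\begin{tabular}{|c|c|c|c|}\hline
Factory & Global error & $T$ cost & Toffoli cost\\ \hline\hline
Ref.~\cite{OC}, 3 rounds & $O(\epsilon^{8})$ & $>27$ & $>72$\\
Ref.~\cite{OC}, 4 rounds & $O(\epsilon^{16})$ & $>81$ & $>216$\\ \hline
Thm.~\ref{thm:fixed}, $\epsilon=10^{-3}$ & any & $31.4$ & $83.7$\\
Thm.~\ref{thm:fixed}, $\epsilon=4\times10^{-4}$ & any & $22.9$ & $61.0$\\
Thm.~\ref{thm:fixed}, $\epsilon=10^{-4}$ & any & $19.8$ & $52.8$\\
Thm.~\ref{thm:fixed}, $\epsilon=4\times10^{-5}$ & any & $19.2$ & $51.2$\\ \hline
Cor.~\ref{cor:three}, $\epsilon\rightarrow0$ & $\exp(-\epsilon^{-c})$ & $3+\delta$ & $12+4\delta$\\ \hline
\end{tabular}
\caption{Raw $T$ states consumed per output. The first two rows use Bravyi-Haah rounds, one of which is replaced by an $8\rightarrow1$ Toffoli round in the last column. The entries for Thm.~\ref{thm:fixed} are values of Eq.~(\ref{eq:cost}), rounded up. In the last row $\delta>0$ is arbitrary and $c>0$ depends on $\delta$.}
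\label{tab}
\end{table}

We present two results on the size of the constant, summarised in Table~\ref{tab}. The first holds at fixed $\epsilon$ and for every target error. We give a single-round factory whose cost tends to $75/4$ per $T$ state and $50$ per Toffoli state as $\epsilon$ decreases. We know of no earlier constant-overhead guarantee as low. At both raw error rates used in the resource estimates of Ref.~\cite{OC}, an arbitrarily accurate output now takes fewer raw states than three rounds did there.

The second result reaches the floor. We construct triorthogonal codes with $n/k\leq3+\delta$ and distance at least $n^{c}$, where $c>0$ depends only on $\delta$. To our knowledge, the optimal rate has not previously been combined with polynomial distance. These codes need $\epsilon$ to shrink with the target error, though only as an inverse power of its logarithm.

\section{Overview}

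\subsection{Noise and cost}

We write $\omega=e^{i\pi/4}$ and $\ket{T}\propto\ket{0}+\omega\ket{1}$. A Toffoli state is $\mathrm{CCZ}\ket{+}^{\otimes3}$. Each raw $\ket{T}$ state independently carries a $Z$ error with probability $\epsilon$. Clifford gates, Pauli measurements and classical feed-forward are perfect and free. The cost $\cC$ is the expected number of raw states used per output, including failed attempts. The global error $\epsilon_g$ is the probability that a delivered batch contains any error at all.

\subsection{The G-matrix formalism}

Consider a binary matrix with $n$ columns, whose rows are divided into $k$ logical rows $G_1$ and some check rows $G_0$. The overlap of three rows is the number of columns in which all three are one, and we allow rows to be repeated. The matrix is triorthogonal if the overlap is odd precisely when all three are the same logical row. Such a matrix gives an $n\rightarrow k$ block protocol~\cite{BH}. An input error $x$ is accepted when $G_0x=0$, and then leaves the error $G_1x$ on the outputs. If every nonzero $x$ of weight below $d$ is rejected, the success probability and global error obey
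\begin{equation}
P_{\mathrm{suc}}\geq1-n\epsilon,\qquad \epsilon_g\leq(n\epsilon)^d/P_{\mathrm{suc}},
\label{eq:block}
\end{equation}
and the cost is $n/(kP_{\mathrm{suc}})$.

\section{Realising field multiplication}
\label{sec:convert}

Our first factory works with six-qubit registers labelled by $\F_{64}$. Let $M_q$ be the gate that applies the phase $(-1)^{\Tr(abc)}$ to three $\F_q$ registers, where $\Tr$ is the trace to $\F_2$. Thus $M_2$ is CCZ. An $M_q$ state is this gate applied to the uniform superposition, and one such state injects one gate. See Ref.~\cite{Gong} for a systematic treatment. Much of our cost lies in converting to and from these gates, so we describe the conversions first.

\subsection{Inputs}
\label{sec:inputs}

Write elements of $\F_{64}$ as polynomials of degree at most two over $\F_4$. The product of two such polynomials is a linear function of its values at the four points of $\F_4$ and its degree four coefficient. Each of these five quantities is one product in $\F_4$, which takes three binary products. This is the usual interpolation method~\cite{CC}, and it expresses $\Tr(abc)$ as a sum of 15 terms, each a product of a parity of $a$, a parity of $b$ and a parity of $c$. Four $T$ states make one Toffoli state~\cite{Jones}, so $M_{64}$ costs 60 raw states.

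We twirl each Toffoli state over its Clifford stabilizers, which leaves only $Z$ errors. A noisy $M_{64}$ is then the ideal gate followed by a phase
\begin{equation}
(-1)^{\Tr(e_1a+e_2b+e_3c)},
\label{eq:fault}
\end{equation}
where the $e_j\in\F_{64}$ are random and all vanish if the 60 inputs are good.

\subsection{Outputs}
\label{sec:outputs}

In the other direction we use a reverse multiplication friendly embedding~\cite{CCXY}, a tool brought to this setting by Nguyen~\cite{Nguyen}. Let $(K,\kappa)$ be $(\F_2,3)$ or $(\F_4,2)$, and write $\F_{64}=K[\theta]$. Let $E_1=E_2$ be the polynomials in $\theta$ over $K$ of degree below $\kappa$. As coordinates of $a\in E_1$ we take $a_1=a(0)$, $a_2=a(1)$ and, when $\kappa=3$, the coefficient $a_3$ of $\theta^2$.

Since $2\kappa-2<[\F_{64}:K]$, the product $ab\in\F_{64}$ determines the product of the polynomials. Hence $a_ib_i=\Tr_{\F_{64}/K}(\gamma_iab)$ for some fixed $\gamma_i\in\F_{64}$, which must be linearly independent over $K$. Let $E_3$ be their span. For $c=\sum_ic_i\gamma_i$ we have
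\begin{equation}
\Tr(abc)=\sum_{i=1}^{\kappa}\Tr_{K/\F_2}(a_ib_ic_i).
\label{eq:restrict}
\end{equation}
Restricted to $E_1\times E_2\times E_3$, the gate $M_{64}$ is therefore either three CCZ gates or two $M_4$ gates.

\subsection{Catalysis}

Gidney and Fowler~\cite{GF} showed that a Toffoli state and a borrowed $T$ state give three $T$ states, a gain of two. Each $M_{64}$ would then yield six $T$ states. The following conversion raises this to eight.
\begin{lemma}
\label{lem:cat}
Stabilizer operations deterministically convert one $M_4$ state and one $T$ state into five $T$ states.
\end{lemma}
The state $\ket{T}^{\otimes5}$ has amplitudes proportional to $\omega^{|v|}$, where $|v|$ is the weight of a five-bit string. The catalyst supplies the lowest binary digit of $|v|$. It turns out that a single product in $\F_4$ makes the other two digits accessible to Clifford gates. Gidney and Jones~\cite{GJ} used a related quartic phase identity to synthesise a triply controlled gate. We give our circuit in App.~\ref{app:cat}.

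\section{Analysis of a single-round factory}
\label{sec:fixed}

We follow the punctured code approach of Refs.~\cite{KT,WHY,GG,Nguyen} and, like Ref.~\cite{WHY}, correct errors instead of postselecting. Take a curve of genus $g$ over $\F_{64}$ with $N$ rational points. Divide these into a set $\cO$ of $k$ output points and a set $\cR$ of $n=N-k$ noisy points. In App.~\ref{app:fixed} we choose three spaces $L_1,L_2,L_3$ of functions on the curve, such that all $f_j\in L_j$ satisfy
\begin{equation}
\sum_{P\in\cR}f_1(P)f_2(P)f_3(P)=\sum_{P\in\cO}f_1(P)f_2(P)f_3(P),
\label{eq:residue}
\end{equation}
and such that the functions in each $L_j$ take arbitrary values on $\cO$.

Register $j$ holds a function $f_j\in L_j$ whose values on $\cO$ lie in $E_j$. These functions form a binary vector space. We choose coordinates so that the \textit{output qubits} store the values on $\cO$, and the \textit{check qubits} store the component in the subspace $L_j^0$ of functions vanishing on $\cO$. We also fix multipliers $\mu_{jP}\in\F_{64}$ with $\mu_{1P}\mu_{2P}\mu_{3P}=1$, and a decoding radius $t$. The protocol is as follows.
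\begin{enumerate}
\item Prepare every qubit in $\ket{+}$.
\item For each $P\in\cR$, compute the three values $\mu_{jP}f_j(P)$ with CNOT gates, apply a noisy $M_{64}$ to them, and uncompute.
\item Measure the check qubits in the $X$ basis.
\item For each register, find an error on at most $t$ points that explains the outcomes, and undo its effect on the output qubits.
\end{enumerate}
Without faults, Eq.~(\ref{eq:residue}) shows that step 2 acts only on the output qubits. By Eq.~(\ref{eq:restrict}), it prepares either $3k$ Toffoli states or $2k$ copies of the $M_4$ state. In the latter case we apply Lemma~\ref{lem:cat} repeatedly, with one catalyst, to obtain $8k$ $T$ states. The two costs are therefore $20n/k$ and, catalyst aside, $15n/(2k)$.

The usual degree bounds for algebraic geometry codes would require $n/k\geq6$ on long curves. By averaging over the choice of the spaces $L_j$, we bring this ratio down to $5/2$ and obtain our first result.
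\begin{theorem}
\label{thm:fixed}
Let $0<\epsilon\leq2\times10^{-3}$ and $p=60\epsilon$, and define
\begin{equation}
\lambda=1-\tfrac{7}{12}\left[H_2(p)+6.03\,p\right],
\end{equation}
where $H_2$ is the binary entropy. For every $\delta>0$ and every $\epsilon_{\mathrm{target}}>0$, there are $T$ and Toffoli factories with $\epsilon_g\leq\epsilon_{\mathrm{target}}$ and respective costs
\begin{equation}
\cC_T\leq\frac{75}{4\lambda}+\delta,\qquad \cC_{\mathrm{Tof}}\leq\frac{50}{\lambda}+\delta.
\label{eq:cost}
\end{equation}
\end{theorem}
The first cost includes the preparation of the catalyst. Throughout the stated range $\lambda>1/4$, and $\lambda\rightarrow1$ as $\epsilon\rightarrow0$. The bound holds to all orders in $\epsilon$. We defer the proof to App.~\ref{app:fixed}.

\section{Block protocols of optimal cost}
\label{sec:three}

We now return to binary $G$-matrices, where no conversions are needed. Products of vectors are taken entrywise.
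\begin{lemma}
\label{lem:double}
Let $U$ and $C$ be binary linear codes of length $Q$, both containing the all-ones vector. Suppose that
\begin{enumerate}
\item $uu'cc'c''$ has even weight for all $u,u'\in U$ and $c,c',c''\in C$; and
\item words of $C$ take arbitrary values on any $d$ positions.
\end{enumerate}
Then there is a triorthogonal matrix with $k=\dim U$ and $n=2Q-k$ that rejects every nonzero error of weight below $d$.
\end{lemma}
The ratio $n/k$ approaches three when $U$ has rate near one half. Reed-Muller codes of length $2^m$ can achieve this rate, and then give punctured weighted Reed-Muller codes of the kind studied by Wills~\cite{Wills}. We claim nothing new for that case. Monomial degrees have a spread of only $\sqrt{m}$, so $C$ must have degree $O(\sqrt{m})$ and the distance is at most $2^{O(\sqrt{m})}$.

To go further, we take $C$ to contain the checks of a BCH code. These are monomials $z^a$ on $\F_{2^m}$ for which the binary digits of $a$ fit inside a window of length $\ell$. Multiplying by such a monomial can raise the Reed-Muller degree by $\ell$. We replace that degree with a score in which the contribution of each window is capped. One multiplication then raises the score by only $O(\sqrt{\ell/m})$ times its spread, so $\ell$ can be a fixed fraction of $m$. Cascudo~\cite{Cascudo} has previously used restrictions on windows of digits to control the squares of cyclic codes.
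\begin{theorem}
\label{thm:three}
For all integers $\ell\geq1$ and $m>3600\ell$, there is an explicit triorthogonal matrix with
\begin{equation}
n+k=2^{m+1},\qquad k\geq2^{m-1}\left(1-60\sqrt{\ell/m}\right),
\end{equation}
that rejects every nonzero error of weight below $2^\ell$.
\end{theorem}
Both statements are proved in App.~\ref{app:three}. Holding $\ell/m$ small and fixed gives $n/k\leq3+\delta$ with distance at least $(n/2)^{\ell/m}$. By the bound $n\geq3k+8$~\cite{Li}, the constant three cannot be lowered for any triorthogonal code of distance two or more.
\begin{corollary}
\label{cor:three}
For every $\delta>0$ there is a $c>0$ such that, for all sufficiently small $\epsilon$, a single block achieves $\cC\leq3+\delta$ and $\epsilon_g\leq\exp(-\epsilon^{-c})$.
\end{corollary}
To see this, fix $0<\alpha<1/3600$ with $4/(1-60\sqrt{\alpha})<4+\delta/2$. Take $m=\lfloor\frac12\log_2(1/\epsilon)\rfloor$ and $\ell=\lfloor\alpha m\rfloor$. Then $n/k<3+\delta/2$, $n\epsilon\leq2\sqrt{\epsilon}$ and $2^\ell\geq\epsilon^{-\alpha/2}/4$. Equation~(\ref{eq:block}) gives the claim with $c=\alpha/3$. Four of these outputs make a Toffoli state, which completes Table~\ref{tab}.

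\section{Factory overhead analysis}

It is useful to separate the savings in Thm.~\ref{thm:fixed}, in the limit of small $\epsilon$. With the usual degree bounds and ordinary catalysis, the same design would cost $60\times6/6=60$ raw states per $T$ state. Averaging over the spaces $L_j$ lowers this to $25$, and Lemma~\ref{lem:cat} lowers it to $18.75$.

The closest earlier factories are those of Refs.~\cite{WHY,SanJose}. The first converts to and from a ten-qubit magic state at an unoptimised constant loss. The second uses $T$ states directly, but needs an outer code that is orthogonal under fourfold products. Over $\F_{q^2}$, its distance guarantee requires more than $3(q+1)/(q-7)$ noisy symbols per output symbol, before the loss from the binary inner code. This ratio is 27 over $\F_{64}$ and exceeds three over every field, whereas ours tends to $5/2$. We have not optimised those constructions over all fields and inner codes.

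Our figures count raw states only. They are approached in large batches, and the Clifford circuits are not shallow. The spaces $L_j$ are shown to exist by averaging, and we decode by exhaustive search. The constants in Thm.~\ref{thm:three} make it a purely asymptotic statement. We therefore draw no conclusion about the physical qubit counts of Ref.~\cite{OC}. Spacetime cost is addressed by other methods, including cultivation~\cite{GSJ} and schemes based on low-density parity-check codes~\cite{NP,LLHL}.

\section{Conclusions}

We have shown that fewer than twenty raw states of error rate $10^{-4}$ suffice, on average, for a $T$ state of any accuracy. We have also shown that a triorthogonal block can have polynomially growing distance at essentially the cost of detecting a single error.

A gap remains between these results. The optimal cost at fixed $\epsilon$ is still unknown, and we have not shown that it tends to three. Triorthogonal codes with rate near $1/3$ and linear distance would achieve this value. The lower bound of Ref.~\cite{Li} does not cover general adaptive protocols, so catalytic conversions such as Lemma~\ref{lem:cat} may also deserve further study.

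\appendix

\section{The catalysis circuit}
\label{app:cat}

For $v\in\F_2^5$, let $u_i=v_i+v_5$ for $i\leq4$, and define
\begin{equation}
\begin{aligned}
x_1&=u_1+u_3+u_4, & x_2&=u_3,\\
y_1&=u_2+u_3+u_4, & y_2&=u_4.
\end{aligned}
\end{equation}
Write $\F_4=\F_2[\beta]$ with $\beta^2=\beta+1$. The product of $x_1+x_2\beta$ and $y_1+y_2\beta$ is $w_1+w_2\beta$, where
\begin{equation}
w_1=x_1y_1+x_2y_2,\quad w_2=x_1y_2+x_2y_1+x_2y_2.
\end{equation}
Define the bits $\sigma=\sum_{i<j}u_iu_j$ and $\rho=u_1u_2u_3u_4$, and note that $\rho=x_1x_2y_1y_2$. Expanding over $\F_2$ gives
\begin{equation}
\begin{aligned}
\sigma&=w_1+x_2+y_2,\\
\rho&=w_1w_2+w_1(x_1+x_2+y_1+y_2)+x_2y_2.
\end{aligned}
\label{eq:sigmarho}
\end{equation}
Treating these bits as integers, we claim that
\begin{equation}
\lfloor|v|/2\rfloor\equiv\sigma+2\rho+2v_5(1+\sigma)\pmod4.
\label{eq:digits}
\end{equation}
For $|u|=0,1,2,3,4$ we have $\sigma=0,0,1,1,0$ and $\rho=0,0,0,0,1$. If $v_5=0$ then $|v|=|u|$, and both sides are $0,0,1,1,2$. If $v_5=1$ then $|v|=5-|u|$, and both sides are $2,2,1,1,0$. This proves the claim.

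The circuit has four steps.
\begin{enumerate}
\item Apply CNOT gates to $\ket{T}\ket{+}^{\otimes4}$ to prepare $\sum_v\omega^{|v|\bmod2}\ket{v}$.
\item Compute $w$ into two fresh qubits. Up to Clifford gates this is one $M_4$ gate, which we inject.
\item Apply the phase $i^{\sigma}(-1)^{\rho+v_5(1+\sigma)}$. By Eq.~(\ref{eq:sigmarho}), $\sigma$ is linear and $\rho$ is quadratic in $(v,w)$, so this is a Clifford gate.
\item Measure the $w$ qubits in the $X$ basis. Outcomes $m_1,m_2$ leave the phase $(-1)^{m_1w_1+m_2w_2}$. This is quadratic in $v$, and a Clifford gate removes it.
\end{enumerate}
By Eq.~(\ref{eq:digits}), the final state is $\sum_v\omega^{|v|}\ket{v}\propto\ket{T}^{\otimes5}$. This proves Lemma~\ref{lem:cat}.

\section{Formal tools}
\label{app:tools}

Garcia and Stichtenoth~\cite{GS} constructed curves over $\F_{64}$ with $N\rightarrow\infty$ and $g/N\rightarrow1/7$. The other facts we need are in Chapters 1, 2, 4 and 5 of Ref.~\cite{St}. We identify a set of points with its sum as a divisor, and write $D$ for the set of all $N$ points. For a divisor $B$, let $L(B)$ be its Riemann-Roch space.
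\begin{enumerate}
\item[(F1)] There is a differential $\eta$ with a simple pole of residue one at every point of $D$. Its divisor $W$ has degree $2g-2$. The residues of any differential sum to zero.
\item[(F2)] $\dim L(B)=\deg B+1-g+\dim L(W-B)$.
\item[(F3)] Suppose that the support of $B$ avoids $\cR$. The dual of the code obtained by evaluating $L(B)$ on $\cR$ consists of the residue vectors of differentials with divisor at least $B-\cR$. In particular, it has at most $|L(W-B+S)|-1$ nonzero words supported within $S\subseteq\cR$.
\item[(F4)] There is the same finite number $h$ of divisor classes in each degree. Each class has a representative whose support avoids $D$. The class of $B$ contains $(|L(B)|-1)/63$ effective divisors.
\item[(F5)] If $A_r$ counts effective divisors of degree $r$, then for $|x|<1/64$
\begin{equation}
\sum_{r\geq0}A_rx^r=\frac{\Phi(x)}{(1-x)(1-64x)}.
\end{equation}
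Here $\Phi(x)=\prod_{i=1}^{2g}(1-\alpha_ix)$ with $|\alpha_i|=8$, and $\Phi(1/64)=64^{-g}h$.
\end{enumerate}
Counting divisor classes to improve on degree bounds is an established technique~\cite{Xing,CCX}. We use it in the following form.
\begin{lemma}
\label{lem:count}
Let $g\geq2$, and let the class of $B$ be uniformly random of degree $r\geq0$. The expected number of nonzero elements of $L(B)$ is at most $252(g+r)64^{r-g}$.
\end{lemma}
To prove this, let $M=g+r$ and $x=(1-1/M)/64$. Each factor of $\Phi$ satisfies
\begin{equation}
\frac{|1-\alpha_ix|}{|1-\alpha_i/64|}\leq1+\frac{1}{7M},
\end{equation}
so $\Phi(x)\leq e^{2/7}64^{-g}h$. Since $r\leq M-1$, we also have $x^{-r}\leq e\,64^r$. Keeping one term of the series in (F5),
\begin{equation}
A_r\leq\tfrac{64}{63}e^{9/7}M\,64^{r-g}h\leq4M\,64^{r-g}h.
\end{equation}
By (F4) the required expectation is $63A_r/h$, which proves the lemma. For negative degree, $L(B)$ is always zero.

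\section{Proof of the cost at fixed noise}
\label{app:fixed}

Fix a number $0<\nu<2\lambda/5$. Along the sequence of curves above, choose $\cO$ so that $k/n\rightarrow\nu$, and set $t=\lfloor pn\rfloor$.

\subsection{Choice of spaces}

The divisor $W+D$ has degree $2g-2+N$, and its support avoids $D$. Let $b=\lfloor(2g-2+N)/3\rfloor$. Choose two independent, uniformly random classes of degree $b$, with representatives $B_1,B_2$ avoiding $D$, and put
\begin{equation}
B_3=W+D-B_1-B_2.
\end{equation}
The class of each $B_j$ is then uniform in some fixed degree, which is at least $b$. We take $L_j=L(B_j)$, so that $L_j^0=L(B_j-\cO)$.

For $f_j\in L_j$, the differential $f_1f_2f_3\eta$ has at most simple poles, all in $D$. Its residue at $P$ is $f_1(P)f_2(P)f_3(P)$. Since the characteristic is two, (F1) gives Eq.~(\ref{eq:residue}).

Independently, choose every $\mu_{1P}$ and $\mu_{2P}$ uniformly from the nonzero field elements, and let $\mu_{3P}=(\mu_{1P}\mu_{2P})^{-1}$. Each vector $\mu_j$ is then uniform among vectors with no zero entry.

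Let $u=b-g-k$. Since $g=N/7+o(N)$ and $N=n+k$,
\begin{equation}
u=\tfrac17(2n-5k)+o(N),
\label{eq:u}
\end{equation}
which is positive and proportional to $N$ for large $N$. For $S\subseteq\cR$, the divisor $W-B_j+\cO+S$ has a uniformly random class of degree $r\leq g-u+|S|$. For large $N$ we have $g+r\leq2N$, and so Lemma~\ref{lem:count} gives
\begin{equation}
\mathbb{E}\left[\,|L(W-B_j+\cO+S)|-1\,\right]\leq504N\,64^{|S|-u}.
\label{eq:expect}
\end{equation}

First take $S$ empty. Except with probability $e^{-\Omega(N)}$, the space $L(W-B_j+\cO)$ is zero for all $j$. Then (F2) gives $\dim L_j-\dim L_j^0\geq k$. Hence the functions in $L_j$ take arbitrary values on $\cO$, as the protocol requires. We count every other choice of divisors as a failure.

\subsection{Decoding}

By Eq.~(\ref{eq:fault}), the faults multiply the ideal state by one phase for each register,
\begin{equation}
(-1)^{\Tr\sum_{P\in\cR}e_{jP}\mu_{jP}f_j(P)}.
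\end{equation}
The vectors $e_j\in\F_{64}^{\cR}$ are independent of the divisors and multipliers. Points are faulty independently, each with probability at most $1-(1-\epsilon)^{60}<p$. By Hoeffding's inequality, all three vectors have weight at most $t$, except with probability $e^{-\Omega(N)}$.

Fix a register $j$ and an error $e_j$ of weight at most $t$. The phase above is a Pauli $Z$ operator. The ideal check qubits are in $\ket{+}$, so step 3 reveals exactly the restriction of the phase to $L_j^0$. If $e_j$ is the only vector of weight at most $t$ with this restriction, then step 4 removes the error completely.

The space $L_j^0$ is closed under multiplication by $\F_{64}$. Another vector $e'\neq e_j$ therefore has the same restriction only if $\mu_j(e_j-e')$ lies in the dual code described in (F3), with $B=B_j-\cO$. Let $S$ be the support of $e_j-e'$, so that $|S|\leq2t$. The vector $\mu_j(e_j-e')$ is uniform among the $63^{|S|}$ vectors with support $S$. By (F3) and Eq.~(\ref{eq:expect}), it lies in the dual code with probability at most
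\begin{equation}
504N\,64^{-u}(64/63)^{2t}.
\end{equation}
There are at most $63^t2^{nH_2(p)}$ candidates $e'$, and $64^2/63<2^{6.03}$. The probability of an ambiguity is thus at most
\begin{equation}
504N\,2^{-6u+n[H_2(p)+6.03p]}.
\end{equation}
By Eq.~(\ref{eq:u}), the exponent equals $-\frac67n(2\lambda-5\nu)+o(N)$. This is $-\Omega(N)$ by our choice of $\nu$.

Summing these contributions, the failure probability averaged over divisors and multipliers is $e^{-\Omega(N)}$. We fix a choice that does no worse than the average.

\subsection{Cost}

Every run consumes $60n$ raw states and none is discarded. The costs per Toffoli state and per $T$ state tend to $20/\nu$ and $15/(2\nu)$. Taking $\nu$ close to $2\lambda/5$ brings these within $\delta/2$ of $50/\lambda$ and $75/(4\lambda)$.

For the $T$ factory, we first prepare one catalyst of error at most $\epsilon_{\mathrm{target}}/2$ by iterating the $15\rightarrow1$ protocol, whose threshold exceeds $0.14$~\cite{BK}. The expected cost of this step is finite and independent of $N$. If the catalyst and the $M_4$ states are correct, so are all the outputs. Finally, we take $N$ large enough that the catalyst has negligible cost per output and the failure probability above is below $\epsilon_{\mathrm{target}}/2$. Theorem~\ref{thm:fixed} follows.

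\section{Proof of the block parameters}
\label{app:three}

\subsection{The matrix}

We first prove Lemma~\ref{lem:double}. Let $A$ be the span of all products $uc$ with $u\in U$ and $c\in C$. It contains both $U$ and $C$. By condition 1, $aa'c$ has even weight for all $a,a'\in A$ and $c\in C$.

Let $\cO$ be an information set of $U$, meaning a set of $k$ positions on which $U$ takes arbitrary values. Let $\cR$ be its complement. Choose $u_i\in U$ whose restrictions to $\cO$ are the unit vectors. Let $A_0$ be the subspace of $A$ that vanishes on $\cO$. The columns of our matrix are one copy of $\cO$ and two copies of $\cR$, so $n=2Q-k$. Its rows are
\begin{equation}
\begin{array}{lll}
G_1: & (u_i|_\cO,\ u_i|_\cR,\ u_i|_\cR), & 1\leq i\leq k,\\
G_0: & (c|_\cO,\ c|_\cR,\ 0), & c\in C,\\
G_0: & (0,\ a|_\cR,\ a|_\cR), & a\in A_0,
\end{array}
\end{equation}
where $c$ and $a$ run over bases.

If three rows include one of the second kind, their overlap is the weight of some $aa'c$, which is even. Otherwise the two copies of $\cR$ cancel modulo two. The overlap on $\cO$ is odd precisely when all three are the same logical row. So the matrix is triorthogonal.

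Suppose that $(x_0,x_1,x_2)$ is accepted and has weight below $d$. Then $(x_0,x_1)$ is orthogonal to $C$, and vanishes by condition 2. Hence $x_2$, padded with zeros on $\cO$, is orthogonal to $A_0$. Now $A_0^\perp$ is the sum of $A^\perp$ and the vectors supported on $\cO$, so some $y\in A^\perp$ has $y|_\cR=x_2$.

We finish with an argument familiar from error locating pairs~\cite{Pellikaan}. For any $i\in\cO$, condition 2 gives a word $c\in C$ that is one at $i$ and zero on the support of $x_2$. The product $yc$ is orthogonal to $U$ and supported on the information set $\cO$, so it is zero. Hence $y$ vanishes on $\cO$. It then has weight below $d$ and is orthogonal to $C$, so $y=0$. Thus $x_2=0$, proving the lemma.

\subsection{The codes}

Let $Q=2^m$ and index positions by $z\in\F_Q$. The monomials $z^a$ with $0\leq a\leq Q-1$, where $z^0=1$, form a basis of the functions $\F_Q\rightarrow\F_Q$. We regard $a$ as a cyclic string of $m$ bits. Monomials multiply as $z^az^b=z^{a\boxplus b}$, where $a\boxplus b$ is $a+b$ if this is at most $Q-1$, and is $a+b-(Q-1)$ otherwise. Squaring rotates the string, so $\boxplus$ commutes with rotation. The sum $\sum_zz^a$ vanishes unless $a=Q-1$.

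If a set $J$ of exponents is invariant under rotation, the span of its monomials is closed under squaring. This span contains the binary functions $\Tr(\gamma f)$ for each of its members $f$ and each $\gamma\in\F_Q$, and $f$ is a linear combination of them. Its binary functions therefore form a code of dimension $|J|$ with the same span over $\F_Q$.

A \textit{window} is a set of $\ell$ cyclically consecutive bit positions. Let $C$ be the code for the set $J_C$ of strings whose ones all lie within some window. This set includes $0,1,\ldots,2^\ell-1$. Polynomial interpolation then gives condition 2 with $d=2^\ell$.

To define $U$, write the bits of $a$ as signs $x_i$, with $+1$ for a one and $-1$ for a zero. Let $[y]_\Lambda$ denote $y$ clipped to the interval $[-\Lambda,\Lambda]$. The score is
\begin{equation}
s(a)=\sum_{i=1}^{m}\left[x_i+x_{i+1}+\cdots+x_{i+\ell-1}\right]_\Lambda,
\end{equation}
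with $\Lambda=2\sqrt{\ell}+2$. It is invariant under rotation and changes sign when all bits are complemented. Turning a zero into a one raises it by an amount between $0$ and $2\ell$. Put $\tau=27\ell^{3/2}$, and let $U$ be the code for
\begin{equation}
J_U=\{a:s(a)<-\tau\}.
\end{equation}
Since $s(0)\leq-m\sqrt{\ell}<-\tau$, both $U$ and $C$ contain the all-ones vector.

We claim that, for every $a$ and every $c\in J_C$,
\begin{equation}
s(a\boxplus c)\leq s(a)+18\ell^{3/2}.
\label{eq:step}
\end{equation}
After a rotation we may assume $c<2^\ell$. The number formed by the upper $m-\ell$ bits is then either unchanged, increased by one, or reset to zero. The last case occurs when $a+c\geq Q$, for then $a\boxplus c\leq c$. In every case at most one upper bit turns from zero to one, raising the score by at most $2\ell$. Rewriting the lower $\ell$ bits affects at most $2\ell-1$ terms of the score, each by at most $2\Lambda\leq8\sqrt{\ell}$. Adding these contributions gives Eq.~(\ref{eq:step}).

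Now take $a,a'\in J_U$ and $c,c',c''\in J_C$, and let $b=a\boxplus c\boxplus c'\boxplus c''$. Three uses of Eq.~(\ref{eq:step}) give $s(b)<\tau$. Since $a'\neq Q-1$, we can have $b\boxplus a'=Q-1$ only if $b$ is the complement of $a'$. But that complement has score above $\tau$. Every such product of five monomials therefore sums to zero, and condition 1 follows by linearity.

\subsection{The rate}

Let the signs $x_i$ be uniformly random. As the score is odd, $|J_U|=2^{m-1}(1-\Pr[\,|s|\leq\tau\,])$. It remains to bound this probability.

Call a window \textit{calm} if its sum has modulus at most $2\sqrt{\ell}$, and let $Y$ count the calm windows. By Chebyshev's inequality $\mathbb{E}Y\geq3m/4$. Each window is independent of all but $2\ell-1$ windows, so $\mathrm{Var}\,Y\leq m\ell/2$. A second use of Chebyshev's inequality gives
\begin{equation}
\Pr[Y<m/2]\leq8\ell/m\leq2\sqrt{\ell/m}.
\label{eq:calm}
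\end{equation}

Let $F=[s]_{\tau+2\ell}$, so that $|F|\leq29\ell^{3/2}$. Let $\partial_iF$ be half the change in $F$ when $x_i$ goes from $-1$ to $+1$ with the other signs fixed. Then $\partial_iF\geq0$ and $\mathbb{E}\,\partial_iF=\mathbb{E}[x_iF]$. Since $\mathbb{E}|\sum_ix_i|\leq\sqrt{m}$,
\begin{equation}
\mathbb{E}\sum_i\partial_iF\leq29\ell^{3/2}\sqrt{m}.
\end{equation}
At a string with $|s|\leq\tau$, flipping one sign does not activate the clipping in $F$, nor the clipping in any calm window. At such a string, $\partial_iF$ is at least the number of calm windows containing $i$, and so $\sum_i\partial_iF\geq\ell Y$. Markov's inequality now yields
\begin{equation}
\Pr[\,|s|\leq\tau\text{ and }Y\geq m/2\,]\leq58\sqrt{\ell/m}.
\end{equation}
Together with Eq.~(\ref{eq:calm}), this shows $\Pr[\,|s|\leq\tau\,]\leq60\sqrt{\ell/m}$. Applying Lemma~\ref{lem:double} with $k=|J_U|$ gives Thm.~\ref{thm:three}.

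\end{document}
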